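\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{theorem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{myrem}[mythm]{Remark}
\newtheorem{myexam}{Example}[section]}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\S{\mathcal S}
\def\J{\mathcal J}
\def\RR{\mathcal R}
\def\A{\mathcal A}
\def\X{\mathcal X}
\def\K{\mathcal K}
\def\one{\mathbf 1}
\def\sgn{\mathrm{sgn}}
\def\wt{\widetilde}
\def\La{\Lambda}
\newcommand{\fin}{\hfill $\square$\par\medskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Averaging principle for large loss networks:\\ uniqueness of the limit and its failure}
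\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the functional law of large numbers for the classical uncontrolled loss network with fixed routing, as capacities and traffic grow in proportion. Hunt and Kurtz proved in 1994 that every limit point solves an averaged equation, which leaves open whether the limit is unique. We show that in general it is not. There is a network with seven links and routes of at most three links which, started empty, has only random limit points, and this holds on an open set of parameters. The route length three is sharp. If every route has at most two links and each connected component carries some single-link traffic, then for any number of links and all rates the averaged equation has a unique solution, to which the network converges in $L^1$.
\end{abstract}

\section{Introduction}

The subject of this paper is the loss network with fixed routing, regarded as a two time-scale system $(X^N(t),Y^N(t))$. Let $\J$ be a finite set of \emph{links} and $\RR$ a family of nonempty subsets of $\J$, called \emph{routes}, which covers $\J$. Fix positive numbers $\nu_r,\mu_r$ for $r\in\RR$ and $C_j$ for $j\in\J$. In the $N$-th network, link $j$ has $C_j^N$ circuits, where $C_j^N/N\to C_j$. Calls on route $r$ arrive as a Poisson process of rate $N\nu_r$. If every link of $r$ has a free circuit, the call takes one circuit on each of them for an exponential time of rate $\mu_r$; otherwise it is lost. No other call is ever refused, and for this reason the network is called \emph{uncontrolled}.

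Let $NX_r^N(t)$ be the number of calls in progress on route $r$. The slow process $(X^N(t))$ has the transitions
\begin{equation}\label{o-1}
X_r^N\longrightarrow
\begin{cases}
X_r^N+\frac1N &\text{at rate } N\nu_r\one_{\{Y_j^N\geq 1\text{ for all }j\in r\}},\\[2pt]
X_r^N-\frac1N &\text{at rate } N\mu_rX_r^N,
\end{cases}
\end{equation}
and the fast process $(Y^N(t))$ counts the free circuits:
\begin{equation}\label{o-2}
Y_j^N(t)=C_j^N-N\sum_{r\ni j}X_r^N(t),\qquad j\in\J.
\end{equation}
The system is fully coupled, since the rates of each component depend on the other.

Loss networks are the basic model of circuit-switched communication and of other systems in which a customer needs several resources at once; see the surveys \cite{Kel91,ZZ11}. The above scaling is due to Kelly \cite{Kel86}, who proved that the stationary distribution of $X^N$ concentrates at a single point. The corresponding question for the dynamics is whether $(X^N(t))$ converges to a deterministic path. We address two forms of it: 1) whether this holds for every uncontrolled network, or at least for generic parameters; 2) which route lengths guarantee it.

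The known results are as follows. Hunt and Kurtz \cite{HK} established an averaging principle along subsequences. Every limit point of $(X^N(t))$ solves a differential equation in which the indicator in \eqref{o-1} is averaged against \emph{some} invariant measure of the fast process with the slow variable frozen. The frozen process is a random walk on $(\Z_+\cup\{\infty\})^\J$. It usually has several invariant measures, so the equation need not determine the limit. The relevant measure has been identified for networks with one or two links, under various assumptions, in \cite{HK}, by Bean, Gibbens and Zachary \cite{BGZ95,BGZ97} and by Zachary \cite{Zac96}. Zachary and Ziedins \cite{ZZ02} gave a Lyapunov technique which identifies it in further models.

In the other direction, Hunt \cite{Hunt} found networks with pathological limiting behaviour. His examples rely on specially designed rules for routing and admitting calls, and he suggested that more natural rules might have similar effects in larger networks. For uncontrolled networks, Zachary \cite{Zac00} proved that all limit trajectories tend to Kelly's point as $t\to\infty$. To our knowledge, it has remained open whether an uncontrolled network can have more than one limit trajectory from a given initial point.

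We settle this question. Theorem \ref{thm-2} gives an uncontrolled network, with routes of at most three links, for which the law of large numbers fails along every subsequence. The network starts empty, all mean holding times may be taken equal to one, and the failure survives small perturbations of all parameters. Theorem \ref{thm-1} shows that the law of large numbers does hold, for any number of links, when routes have at most two links and a lattice condition is satisfied. It also covers routes of any length when single-link traffic is heavy enough.

Our starting point is the method of Mao and Shao \cite{MS} for two time-scale regime-switching diffusions. They drive two frozen chains, with slow parameters $x$ and $x'$, by one Poisson random measure, so that disagreements are created only at a rate of order $|x-x'|$. Time averaging turns this into a modulus of continuity for the invariant measure, and that modulus governs the well-posedness of the averaged equation. Their estimate needs a rate of ergodicity that is uniform in $x$. The main difficulty here is that no such rate exists, because the frozen chain is reducible and passes from positive recurrence to transience as $x$ varies. We keep their coupling but follow the size of the disagreement on each link. A disagreement disappears when it decides the fate of a single-link call, and moves to another link when it decides the fate of a two-link call. This gives a one-sided Lipschitz estimate for the acceptance probabilities without any ergodicity assumption. A three-link call can turn one disagreement into two, and the counterexample is built on this amplification.

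Some other ingredients have precedents. Counting discrepancies in a stationary coupling is the technique of Liggett \cite{Lig} and Rezakhanlou \cite{Rez} for conservative particle systems. The behaviour of two-link calls parallels the $\ell^1$ non-expansiveness of matching models used by Moyal and Perry \cite{MP}. That a random walk in an orthant may choose at random between several ways to infinity is the scattering phenomenon of Malyshev \cite{Mal}; see also \cite{FMM}.

The paper is arranged as follows. Section \ref{sec-2} states the regularity estimate, the law of large numbers and the counterexample. Section \ref{coupling} constructs the coupling and proves the key lemma. Section \ref{argument} contains the arguments of the main results.

\section{Statement of main results}\label{sec-2}

We begin with the two conditions under which uniqueness will be proved. Either one suffices.
\begin{itemize}
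\item[(A1)] Every route has at most two links. In the graph on $\J$ whose edges are the two-link routes, each connected component contains a link $j$ with $\{j\}\in\RR$.
\item[(A2)] For every $j\in\J$, we have $\{j\}\in\RR$ and
\[\sum_{r\ni j,\ |r|\geq 3}(|r|-2)\,\nu_r<\nu_{\{j\}}.\]
\end{itemize}
Let $e_r\in\{0,1\}^\J$ be the indicator vector of $r$. The second part of (A1) says that the vectors $e_r$ generate the lattice $\Z^\J$. If it fails, the parity of the number of free circuits in some component is conserved, and this parity is not determined by the limits $C_j$.

Write $|x|=\sum_r|x_r|$ and $\sgn(0)=0$, and put
\[y_j(x)=C_j-\sum_{r\ni j}x_r,\qquad \X=\{x\in\R_+^\RR:\ y_j(x)\geq0\text{ for all }j\in\J\}.\]
Let $\S=(\Z_+\cup\{\infty\})^\J$, with $\infty\pm1=\infty$, and let $\A_r=\{m\in\S: m_j\geq1\text{ for all }j\in r\}$. For $x\in\R_+^\RR$, the frozen fast process is the Markov chain on the countable set $\S$ with generator
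\begin{equation}\label{a-1}
\begin{split}
Q(x)f(m)&=\sum_{r\in\RR}\nu_r\one_{\A_r}(m)\big(f(m-e_r)-f(m)\big)\\
&\quad+\sum_{r\in\RR}\mu_rx_r\big(f(m+e_r)-f(m)\big).
\end{split}
\end{equation}
For $x\in\X$, let $\mathscr P(x)$ be the set of invariant probability measures $\pi$ of $Q(x)$ such that $\pi(m_j=\infty)=1$ whenever $y_j(x)>0$. A \emph{solution of the averaged equation} is an absolutely continuous path $x(\cdot)$ in $\X$ such that, for almost every $t$, there is $\pi_t\in\mathscr P(x(t))$ with
\begin{equation}\label{a-2}
\dot x_r(t)=\nu_r\pi_t(\A_r)-\mu_rx_r(t),\qquad r\in\RR.
\end{equation}
The following theorem is the only result on loss networks that we use.

\begin{mythm}[Hunt and Kurtz \cite{HK}]\label{thm-HK}
Suppose that $X^N(0)\to x_0\in\X$. Then the laws of $(X^N(t))_{t\geq0}$ are relatively compact in the Skorokhod space $\mathcal D([0,\infty);\R^\RR)$, and every limit law is carried by solutions of \eqref{a-2} with $x(0)=x_0$.
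\end{mythm}

For $\pi\in\mathscr P(x)$, the mean drift of the free capacity of link $j$ is
\[v_j(x,\pi)=\sum_{r\ni j}\big(\mu_rx_r-\nu_r\pi(\A_r)\big).\]
We call $\pi$ \emph{balanced at $x$} if $\pi\in\mathscr P(x)$ and $v_j(x,\pi)=0$ whenever $y_j(x)=0$. Along a solution of \eqref{a-2}, the derivative of $y_j(x(t))$ is $v_j(x(t),\pi_t)$, and the derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Hence $\pi_t$ is balanced at $x(t)$ for almost every $t$.

Uniqueness cannot be derived from a uniform Lipschitz bound in total variation. Already for one link the frozen chain is an $M/M/1$ queue, whose invariant measure admits no uniform H\"older bound in the load; see \cite[Example 2.1]{MS}. The acceptance probabilities behave better.

\begin{myprop}\label{prop-1}
Assume (A1) or (A2). There are weights $w_j\in[1,2]$ and constants $c_1,K_1>0$ such that, for all $x,x'\in\X$, all $\pi$ balanced at $x$ and all $\pi'$ balanced at $x'$,
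\begin{equation}\label{a-3}
c_1\sum_{r\in\RR}|\pi(\A_r)-\pi'(\A_r)|+\sum_{j\in\J}w_j\sigma_j\big(v_j(x,\pi)-v_j(x',\pi')\big)\leq K_1|x-x'|,
\end{equation}
where $\sigma_j=\sgn\big(y_j(x)-y_j(x')\big)$.
\end{myprop}

Taking $x=x'$ shows that all measures balanced at $x$ give the same acceptance probabilities. For $x\neq x'$, the second sum in \eqref{a-3} is the rate of change of a weighted distance between the free capacities. This leads to the law of large numbers.

\begin{mythm}\label{thm-1}
Assume (A1) or (A2). For each $x_0\in\X$, equation \eqref{a-2} has exactly one solution $x(\cdot)$ with $x(0)=x_0$. There is a constant $K_2$ such that any two solutions satisfy
\begin{equation}\label{a-4}
|x(t)-x'(t)|\leq K_2\e^{K_2t}|x(0)-x'(0)|,\qquad t\geq0.
\end{equation}
If $X^N(0)\to x_0$, then for every $T>0$,
\[\lim_{N\to\infty}\E\sup_{0\leq t\leq T}|X^N(t)-x(t)|=0.\]
\end{mythm}

For instance, consider a star-shaped network with any number of leaves, in which each pair of leaves exchanges calls through the hub and at least one leaf exchanges calls with the hub itself. It satisfies (A1), so Theorem \ref{thm-1} applies whatever the rates and capacities are.

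We now turn to routes with three links.

\begin{myexam}\label{exam-1}
Let $\J=\{1,\ldots,7\}$, $L=10^6$ and $A=10^4$, and let $M$ be a large number. The nominal capacities are
\[C_1=300,\quad C_2=300.01,\quad C_3=1.99,\quad C_4=C_5=1,\quad C_6=C_7=M.\]
There are seventeen routes. All have nominal holding rate $\mu_r=1$, and their nominal arrival rates are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
type & route $r$ & $\nu_r$\\ \hline
core & $\{1,2\}$ & $L$\\
core & $\{2,3\}$ & $L^2$\\
core & $\{3,4\}$, $\{3,5\}$ & $L^3$\\
core & $\{1,4,5\}$ & $1$\\
feeder & $\{j,6,7\}$, $1\leq j\leq5$ & $AM$\\
local & $\{j\}$, $1\leq j\leq 5$ & $0$\\
local & $\{6\}$ & $4M^2$\\
local & $\{7\}$ & $2M^2$\\ \hline
\end{tabular}
\end{center}
Let $\mathcal O_M$ be the set of strictly positive parameter vectors $(\nu,\mu,C)$ whose entries all differ from the nominal values by less than $1/M$. This set is open, and it contains points with $\mu_r\equiv1$.
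\end{myexam}

\begin{mythm}\label{thm-2}
Let $M$ be sufficiently large, and put $T=1/M$ and $c_2=1/(2400M)$. For every $(\nu,\mu,C)\in\mathcal O_M$ and every sequence of capacities with $C^N/N\to C$, the network of Example \ref{exam-1}, started empty, satisfies
\begin{equation}\label{a-5}
\begin{split}
&\liminf_{N\to\infty}\p\big(Y_1^N(T)-Y_2^N(T)\geq c_2N\big)>0,\\
&\liminf_{N\to\infty}\p\big(Y_2^N(T)-Y_1^N(T)\geq c_2N\big)>0.
\end{split}
\end{equation}
Consequently, no subsequence of $X^N(T)$ converges in distribution to a constant, and \eqref{a-2} has at least two solutions with $x(0)=0$.
\end{mythm}

Informally, the mechanism is this. The feeder calls fill links $1,\ldots,5$ first. Once links $6$ and $7$ have both filled, new feeder calls are almost shut out. The departures of the old ones then release single circuits, which the core routes take in an order of priority set by their rates. The quantity $m_1+m_3-m_2-m_4-m_5$ is unaffected by the two-link routes, falls at rate $0.02$ through departures, and rises by one with each call accepted on $\{1,4,5\}$. If link $1$ has many free circuits, such calls are frequent enough to make it gain more. If link $2$ has many free circuits, route $\{1,2\}$ keeps link $1$ full, such calls are rare, and link $2$ gains more. Chance decides between these two regimes.

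\begin{myrem}
In Example \ref{exam-1} every link carries single-link traffic, so the lattice condition holds. Thus ``two'' cannot be replaced by ``three'' in (A1), and the inequality in (A2) cannot be dropped. Theorem \ref{thm-2} concerns the network itself, so no additional rule for selecting $\pi_t$ in \eqref{a-2} can restore a deterministic limit. We do not identify the limit laws in this example, and we do not claim that seven links is the minimum.
\end{myrem}

\section{Construction of the coupling process}\label{coupling}

In this section the network is arbitrary. We realize the chains with generators $Q(x)$, $x\in\X$, on a common Poisson random measure, as in \cite[Section 3]{MS}. Each transition gets an interval with a fixed endpoint, so that changing one rate does not displace the intervals of the others.

Let $\kappa_r=\mu_r\max_jC_j$, so that $\mu_rx_r\leq\kappa_r$ on $\X$. The space of \emph{marks} is
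\[\mathcal U=\{(r,z):\ r\in\RR,\ -\nu_r\leq z<\kappa_r\}.\]
It carries the product $\d u$ of counting measure and Lebesgue measure, whose total mass is $\La=\sum_r(\nu_r+\kappa_r)$. For $x\in\X$, $m\in\S$ and $u=(r,z)$, set
\[\vartheta_x(m,u)=\begin{cases}
m-e_r,&\text{if $z<0$ and $m\in\A_r$},\\
m+e_r,&\text{if $0\leq z<\mu_rx_r$},\\
m,&\text{otherwise}.
\end{cases}\]
Marks with $z<0$ are called arrival marks, and the others departure marks. Let $\mathcal N$ be a Poisson random measure on $[0,\infty)\times\mathcal U$ with intensity $\d t\,\d u$. Given $x,x'\in\X$, the coupling process $(Z(t),Z'(t))$ moves at each atom $(t,u)$ of $\mathcal N$ from $(m,m')$ to $(\vartheta_x(m,u),\vartheta_{x'}(m',u))$. Its generator is
\[\wt QF(m,m')=\int_{\mathcal U}\big[F(\vartheta_x(m,u),\vartheta_{x'}(m',u))-F(m,m')\big]\d u,\]
and its components have generators $Q(x)$ and $Q(x')$.

For $r\in\RR$ and $j\in r$, define the subsets of $\S^2$
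\begin{align*}
D_r&=\{(m,m'):\ \text{exactly one of $m,m'$ lies in $\A_r$}\},\\
D_{j,r}&=D_r\cap\{m_j\wedge m_j'=0\}.
\end{align*}
On $D_{j,r}$ one copy accepts a call on $r$, while the other has link $j$ full. Clearly $D_r=\bigcup_{j\in r}D_{j,r}$.

\begin{mylem}[Key lemma]\label{lem-1}
Let $\pi$ be balanced at $x$ and $\pi'$ balanced at $x'$, and let $\sigma_j=\sgn(y_j(x)-y_j(x'))$. There is a probability measure $\varrho$ on $\S^2$, with marginals $\pi$ and $\pi'$, which has the following properties.
\begin{itemize}
\item[$\mathrm{(i)}$] Let $B,B'\subset\S^2$. If from every point of $B$ the marks leading into $B'$ have measure at least $\gamma$, then $\gamma\varrho(B)\leq\La\varrho(B')$.
\item[$\mathrm{(ii)}$] For every $j\in\J$,
\begin{equation}\label{b-1}
\sigma_j\big(v_j(x,\pi)-v_j(x',\pi')\big)+\sum_{r\ni j}\nu_r\big(2\varrho(D_{j,r})-\varrho(D_r)\big)\leq\sum_{r\ni j}\mu_r|x_r-x_r'|.
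\end{equation}
\end{itemize}
\end{mylem}

\noindent\textbf{Argument of Lemma \ref{lem-1}}\quad The proof has three steps.

\noindent\textbf{Step 1}. Start the coupling process from $\pi\otimes\pi'$, independently of $\mathcal N$, and let $\varrho_t$ be the average of its laws over the time interval $[0,t]$. Each $\varrho_t$ has marginals $\pi$ and $\pi'$. As $\S^2$ is countable, $\varrho_t$ converges in total variation along some sequence $t\to\infty$ to a probability measure $\varrho$ with the same marginals. For bounded $F$ we have $|\varrho_t(\wt QF)|\leq2\|F\|_\infty/t$, and therefore
\begin{equation}\label{b-2}
\varrho(\wt QF)=0.
\end{equation}
The choice $F=\one_{B'}$ gives (i). Identity \eqref{b-2} extends to every $F:\S^2\to[0,\infty)$ that changes by at most $1$ under each mark. Indeed, $\wt Q(F\wedge n)$ is then bounded by $\La$ and tends to $\wt QF$ pointwise.

Let $I(m)=\{j:m_j=\infty\}$. The set $I(Z'(t))$ is constant in time, so it is independent of $(Z(0),\mathcal N)$ and hence of $Z(t)$. The same holds with the two copies exchanged. The laws of these variables do not depend on $t$, so the independence passes to $\varrho_t$ and to the limit:
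\begin{equation}\label{b-3}
\text{under $\varrho$, $m$ is independent of $I(m')$, and $m'$ is independent of $I(m)$.}
\end{equation}

\noindent\textbf{Step 2}. Fix $j$, and write $\varepsilon_j$ for the right-hand side of \eqref{b-1}. Put
\[g_j=\sum_{r\ni j}\nu_r\big(2\cdot\one_{D_{j,r}}-\one_{D_r}\big),\qquad E_j=\{m_j<\infty,\ m_j'<\infty\}.\]
Both $E_j$ and its complement are preserved by every mark.

Consider $|m_j-m_j'|$ on $E_j$. It can change only through a mark on a route $r\ni j$ that acts on exactly one copy. Such departure marks have total measure $\varepsilon_j$, and each raises it by at most one. An arrival mark on $r$ acts on exactly one copy precisely on $D_r$. It lowers $|m_j-m_j'|$ by one on $D_{j,r}$, and raises it by at most one on $D_r\setminus D_{j,r}$. Applying \eqref{b-2} to the function equal to $|m_j-m_j'|$ on $E_j$ and to zero elsewhere, we get
\begin{equation}\label{b-4}
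0\leq\int_{E_j}(\varepsilon_j-g_j)\,\d\varrho.
\end{equation}

On $E_j^c$, define $s_j=1$ if $m_j'<m_j=\infty$, $s_j=-1$ if $m_j<m_j'=\infty$, and $s_j=\sigma_j$ if $m_j=m_j'=\infty$. Let
\[b_j=\sum_{r\ni j}\big(\mu_rx_r-\nu_r\one_{\A_r}(m)\big),\qquad b_j'=\sum_{r\ni j}\big(\mu_rx_r'-\nu_r\one_{\A_r}(m')\big).\]
The function $s_j\big(\one_{\A_r}(m)-\one_{\A_r}(m')\big)$ equals $1$ on $D_{j,r}$, is at least $-1$ on $D_r$, and vanishes off $D_r$. Hence $s_j(b_j-b_j')\leq\varepsilon_j-g_j$ on $E_j^c$. Integrating and adding \eqref{b-4}, we obtain
\begin{equation}\label{b-5}
\int_{E_j^c}s_j(b_j-b_j')\,\d\varrho+\varrho(g_j)\leq\varepsilon_j.
\end{equation}

\noindent\textbf{Step 3}. It remains to compute the integral in \eqref{b-5}. Write $v_j=v_j(x,\pi)$, $v_j'=v_j(x',\pi')$, $p_j=\pi(m_j=\infty)$ and $p_j'=\pi'(m_j'=\infty)$. Apply \eqref{b-2} to the function equal to $m_j$ when $m_j<\infty$ and to zero otherwise. This gives $\pi(b_j\one_{\{m_j<\infty\}})=0$, and so $\pi(b_j\one_{\{m_j=\infty\}})=v_j$. The same holds for $\pi'$. By \eqref{b-3},
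\begin{equation}\label{b-6}
\int_{E_j^c}s_j(b_j-b_j')\,\d\varrho=(1-p_j')v_j+(1-p_j)v_j'+\sigma_j(p_j'v_j-p_jv_j').
\end{equation}
If $\sigma_j=1$, then $y_j(x)>0$ and $p_j=1$, so \eqref{b-6} equals $v_j-v_j'$. If $\sigma_j=-1$, then $p_j'=1$ and it equals $v_j'-v_j$. If $y_j(x)=y_j(x')>0$, then $p_j=p_j'=1$ and it vanishes. If $y_j(x)=y_j(x')=0$, then $v_j=v_j'=0$ because both measures are balanced, and it vanishes again. In all cases \eqref{b-6} equals $\sigma_j(v_j-v_j')$, so \eqref{b-5} is \eqref{b-1}.
\fin

\section{Arguments of the main results}\label{argument}

We first derive the regularity estimate from the key lemma and deduce the law of large numbers. The counterexample comes last.

\medskip
\noindent\textbf{Argument of Proposition \ref{prop-1}}\quad Let $\varrho$ be given by Lemma \ref{lem-1}. Multiply \eqref{b-1} by $w_j\in[1,2]$ and sum over $j$. The right-hand side is at most $K_1|x-x'|$ with $K_1=2|\J|\max_r\mu_r$. Since $|\pi(\A_r)-\pi'(\A_r)|\leq\varrho(D_r)$, it suffices to find weights and $c_1>0$, depending only on the network, such that
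\begin{equation}\label{c-1}
\Delta:=\sum_{r\in\RR}\nu_r\sum_{j\in r}w_j\big(2\varrho(D_{j,r})-\varrho(D_r)\big)\geq c_1\sum_{r\in\RR}\varrho(D_r).
\end{equation}

Assume (A2), and take $w_j\equiv1$. As $D_r=\bigcup_{j\in r}D_{j,r}$ and $D_{j,r}\subset D_{\{j\}}$,
\begin{equation}\label{c-2}
\varrho(D_r)\leq\sum_{j\in r}\varrho(D_{j,r})\leq\sum_{j\in r}\varrho(D_{\{j\}}).
\end{equation}
Therefore
\[\Delta\geq\sum_{r}(2-|r|)\nu_r\varrho(D_r)\geq\sum_j\Big(\nu_{\{j\}}-\sum_{r\ni j,\,|r|\geq3}(|r|-2)\nu_r\Big)\varrho(D_{\{j\}}).\]
The coefficients on the right are positive, so \eqref{c-1} follows from \eqref{c-2}.

Now assume (A1). Let $\ell(j)$ be one plus the graph distance from $j$ to the set $\{i:\{i\}\in\RR\}$, so that $1\leq\ell(j)\leq|\J|$. If $\ell(j)=1$, put $r(j)=\{j\}$. Otherwise choose a route $r(j)=\{j,i\}$ with $\ell(i)=\ell(j)-1$. Set
\[\nu_*=\min_r\nu_r,\qquad \gamma=\frac{\min_r\mu_r\cdot\min_jC_j}{|\RR|},\qquad K_0=\frac\La\gamma\Big(1+\frac\La{\nu_*}\Big)\geq1.\]
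We claim that for every two-link route $r=\{j,k\}$,
\begin{equation}\label{c-3}
\varrho(D_{j,r}\setminus D_{k,r})\leq K_0\,\varrho(D_{j,r(j)}).
\end{equation}
This is obvious if $r=r(j)$. It is also clear if $r(j)=\{j\}$, since then $D_{j,r}\subset D_{j,r(j)}$. So let $r(j)=\{j,i\}$ with $i\neq k$, and define
\begin{align*}
B&=\{m_j\geq1,\ m_k\geq1,\ m_j'=0,\ m_k'\geq1\},\\
B'&=\{m_j\geq2,\ m_k\geq1,\ m_i\geq1,\ m_j'=1,\ m_k'\geq1\},\\
B''&=\{m_j\geq1,\ m_i\geq1,\ m_j'=0\}.
\end{align*}
The set $D_{j,r}\setminus D_{k,r}$ is the disjoint union of $B$ and its image under exchange of the two copies, and $D_{j,r(j)}$ arises from $B''$ in the same way. By symmetry it is enough to prove $\varrho(B)\leq K_0\varrho(B'')$.

If $y_i(x)>0$, then $m_i=\infty$ almost surely, and $\varrho(B)\leq\varrho(B'')$. If $y_i(x)=0$, some route $q\ni i$ has $\mu_qx_q\geq\gamma$. A mark $(q,z)$ with $0\leq z<\mu_qx_q$ leads from $B$ into $B''$, unless $j\in q$ and the mark acts on both copies, in which case it leads into $B'$. From $B'$, every arrival mark on $r$ leads into $B''$. Two applications of Lemma \ref{lem-1}(i) give
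\[\gamma\varrho(B)\leq\La\big(\varrho(B')+\varrho(B'')\big),\qquad\nu_*\varrho(B')\leq\La\varrho(B''),\]
and \eqref{c-3} follows.

Put $\delta=\nu_*/(2K_0\La)\in(0,1)$ and $w_j=2-\delta^{\ell(j)}$. For $r=\{j,k\}$, consider the function
\[w_j\big(2\cdot\one_{D_{j,r}}-\one_{D_r}\big)+w_k\big(2\cdot\one_{D_{k,r}}-\one_{D_r}\big).\]
It equals $\delta^{\ell(k)}-\delta^{\ell(j)}$ on $D_{j,r}\setminus D_{k,r}$, and $\delta^{\ell(j)}-\delta^{\ell(k)}$ on $D_{k,r}\setminus D_{j,r}$. On $D_{j,r}\cap D_{k,r}$ it equals $w_j+w_k\geq\delta^{\ell(j)}+\delta^{\ell(k)}$. For $r=\{j\}$, the corresponding function is $w_j\one_{D_r}\geq\one_{D_{j,r}}$. Let $\ell(j,r)=\ell(k)$ if $r=\{j,k\}$, let $\ell(j,\{j\})=0$, and set
\[P=\sum_r\nu_r\sum_{j\in r}\delta^{\ell(j,r)}\varrho(D_{j,r}).\]
By \eqref{c-3} and $\sum_r\nu_r\leq\La$,
\[\Delta\geq P-K_0\La\sum_j\delta^{\ell(j)}\varrho(D_{j,r(j)}).\]
Since $\ell(j,r(j))=\ell(j)-1$, the last sum is at most $\delta P/\nu_*$. Hence
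\[\Delta\geq\frac P2\geq\frac{\nu_*\delta^{|\J|}}2\sum_r\varrho(D_r),\]
which is \eqref{c-1}.
\fin

\noindent\textbf{Argument of Theorem \ref{thm-1}}\quad Every $x_0\in\X$ is a limit of states of the $N$-th networks, so a solution exists by Theorem \ref{thm-HK}. Let $x(\cdot)$ and $x'(\cdot)$ be two solutions, with measures $\pi_t$ and $\pi_t'$. With $\nu^*=\max_r\nu_r$, define
\[\Psi(t)=\frac{c_1}{\nu^*}|x(t)-x'(t)|+\sum_jw_j\big|y_j(x(t))-y_j(x'(t))\big|.\]
For an absolutely continuous function $h$ we have $\frac{\d}{\d t}|h|=\sgn(h)\dot h$ almost everywhere. Thus, by \eqref{a-2},
\[\frac{\d}{\d t}|x(t)-x'(t)|\leq\nu^*\sum_r|\pi_t(\A_r)-\pi_t'(\A_r)|,\]
and the derivative of the second term of $\Psi$ is the second sum in \eqref{a-3}. Both measures are balanced for almost every $t$, so Proposition \ref{prop-1} yields
\[\dot\Psi(t)\leq K_1|x(t)-x'(t)|\leq\frac{K_1\nu^*}{c_1}\Psi(t)\quad\text{for almost every }t.\]
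Moreover, $\Psi(0)\leq(c_1/\nu^*+2|\J|)\,|x(0)-x'(0)|$. Gronwall's inequality gives \eqref{a-4}, and with it uniqueness.

By Theorem \ref{thm-HK}, $X^N$ now converges in probability to $x(\cdot)$ in the Skorokhod space. The limit is continuous, so the convergence is uniform on $[0,T]$. The processes are uniformly bounded, so it also holds in $L^1$.
\fin

Before proving Theorem \ref{thm-2}, we isolate the two regimes in an idealized chain. Let $Q_0$ be the generator on $\Z_+^5$ with the following transitions. The coordinates $m_1,\ldots,m_5$ increase by one at the rates $300$, $300.01$, $1.99$, $1$, $1$, respectively. For each core route $r$, the chain jumps from $m$ to $m-e_r$ at the nominal rate $\nu_r$, provided that $m\geq e_r$. Define
\[\Phi(m)=\begin{cases}
0,&m_3=0,\ m_4=m_5=0,\\
0.05,&m_3=0,\ \text{exactly one of $m_4,m_5$ is positive},\\
0.25,&m_3=0,\ m_4\geq1,\ m_5\geq1,\\
0.98,&m_3\geq1,\ m_2=0,\\
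0.99,&m_3\geq1,\ m_2\geq1,
\end{cases}\]
and
\begin{align*}
F_1(m)&=m_1-m_2-m_4-m_5+\Phi(m),\\
F_2(m)&=m_2-m_1-m_3/L,\\
F_3(m)&=m_4+m_5-m_3-2m_1/L.
\end{align*}

\begin{mylem}\label{lem-2}
If $F_1(m)\geq1$, then $Q_0F_1(m)\geq0.04$. If $F_2(m)\geq1$ and $F_3(m)\geq1$, then $Q_0F_2(m)\geq0.009$ and $Q_0F_3(m)\geq0.009$.
\end{mylem}

\noindent\textbf{Argument of Lemma \ref{lem-2}}\quad Let $F_1(m)\geq1$, so that $m_1\geq1$. The upward jumps contribute $-2.01$ to the drift of the linear part of $F_1$. Route $\{1,2\}$ leaves the linear part unchanged, and every other core route raises it by one.

Suppose that $m_3=0$. The routes through link $3$ are unavailable, and changes of $m_1$ or $m_2$ do not affect $\Phi$. The upward jump of $m_3$ contributes at least $1.99(0.98-\Phi)\geq1.95-2\Phi$. If $\Phi=0$, the upward jumps of $m_4$ and $m_5$ contribute $0.1$ to the drift of $\Phi$. If $\Phi=0.05$, they contribute $0.2$. If $\Phi=0.25$, route $\{1,4,5\}$ is available and contributes at least $0.75$ to the drift of $F_1$. In these three cases $Q_0F_1$ is at least $0.04$, $0.04$ and $0.19$, respectively.

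Suppose that $m_3\geq1$. No upward jump lowers $\Phi$, and each available core route other than $\{1,2\}$ raises $F_1$ by at least $0.01$. If $m_2=0$, route $\{1,2\}$ is unavailable and the upward jump of $m_2$ raises $\Phi$ by $0.01$, so $Q_0F_1\geq-2.01+3$. If $m_2\geq1$, route $\{2,3\}$ is available and route $\{1,2\}$ lowers $F_1$ by at most $0.01$, so $Q_0F_1\geq-2.01+0.01(L^2-L)$. This proves the first assertion.

Now let $F_2(m)\geq1$ and $F_3(m)\geq1$, so that $m_2\geq1$ and $m_4+m_5\geq1$. The upward jumps contribute $0.01-1.99/L$ to $Q_0F_2$, and routes $\{1,2\}$ and $\{1,4,5\}$ do not lower $F_2$. Route $\{2,3\}$ contributes at least $-L^2$, and only when $m_3\geq1$. In that case at least one of $\{3,4\}$, $\{3,5\}$ is available, and each available one contributes $L^3/L=L^2$. Hence $Q_0F_2\geq0.009$.

The upward jumps contribute $0.01-600/L$ to $Q_0F_3$, and the routes through link $3$ do not lower $F_3$. Route $\{1,4,5\}$ contributes at least $-2$, and only when $m_1\geq1$. In that case route $\{1,2\}$ is available and contributes $L\cdot2/L=2$. Hence $Q_0F_3\geq0.009$.
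\fin

\noindent\textbf{Argument of Theorem \ref{thm-2}}\quad Throughout, $M$ exceeds a suitable absolute constant, and the constants in $O(\cdot)$ are absolute. We take $N$ so large that $|C_j^N/N-C_j|<1/M$ for all $j$. A state of the network is written $(x,m)$, and all rates are measured in units of $N$. The generator of the network acts on a function $F(m)$ as $NQ(x)F(m)$, and we abbreviate $Q(x)F(m)$ to $QF$. The following bounds hold in every state.
\begin{itemize}
\item[(a)] The total departure rate of calls through a link $j\leq5$ is at most $301$.
\item[(b)] The total departure rate of calls through link $6$ is at most $2M$, and it is at least $M/2$ if that link is full. The same holds for link $7$.
\item[(c)] Both $\nu_{\{6\}}$ and $\nu_{\{7\}}$ are at least $M^2$, and $\sum_{r\ni6}\nu_r\leq5M^2$.
\item[(d)] The total transition rate lies between $1$ and $7M^2$.
\end{itemize}
For the lower bound in (d), note that link $7$ either is full or accepts local calls. Since $\e^s-1\leq s+s^2$ for $|s|\leq1$, bound (d) gives a number $\theta=\theta(M)\in(0,1/3)$ with this property: if $F$ changes by at most $3$ in each transition, then at every state
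\begin{equation}\label{d-1}
QF\leq-\frac1{200}\quad\Longrightarrow\quad Q\e^{\theta F}\leq-\frac\theta{400}\e^{\theta F}.
\end{equation}

\noindent\textbf{Step 1}. We determine the order in which the links fill. Let $\tau_j$ be the first time at which link $j$ is full; it is almost surely finite, since the network is a finite irreducible chain and $\{j\}\in\RR$. Put
\[\K=\Big\{x:\ x_{\{j,6,7\}}\geq C_j-\frac{3L^3+303}M\ \text{ for }1\leq j\leq5\Big\}.\]
Let $\Omega_N$ be the event that
\begin{equation}\label{d-2}
\max_{j\leq5}\tau_j<\frac1{5M}<\tau_6<\frac1{3M}<\tau_7<\frac2{3M}
\end{equation}
and that $X^N(t)\in\K$ for all $t\in[1/(5M),T]$. We claim that $\p(\Omega_N)\to1$.

By (a), (b) and the law of large numbers for Poisson processes, the following statements hold with probability tending to one. During $[0,T]$, at most $302N/M$ calls depart from each link $j\leq5$, and at most $3N$ from each of links $6$ and $7$. At most $3L^3N/M$ calls in total are offered to the core routes and to the local routes of links $1,\ldots,5$. For all $r$ and $t\leq T$, the number of calls offered to route $r$ by time $t$ is within $N$ of $N\nu_rt$.

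By time $1/(5M)$, only $N(4M/5+O(1))$ calls have then been offered to link $6$, so it has not filled. If it did not fill before time $1/(3M)$, it would hold at least $N(4M/3-O(1))$ calls at that time, which is impossible. The same reasoning at the times $1/(3M)$ and $2/(3M)$ applies to link $7$. If a link $j\leq5$ did not fill before time $1/(5M)$, all calls offered to $\{j,6,7\}$ before then would be accepted. There are at least $(A/5-2)N=1998N$ of them, which is again impossible. This proves \eqref{d-2}.

For $j\leq5$, all but at most $3L^3N/M$ circuits of link $j$ are held by feeder calls at time $\tau_j$. At most $302N/M$ of these calls leave by time $T$. Hence $X^N(t)\in\K$ on $[1/(5M),T]$, and the claim follows.

\noindent\textbf{Step 2}. We show that $Y^N(\tau_7)$ is tight. Put
\[V_j(m)=m_j+\frac{700}M\one_{\{m_6=0\}}\quad(1\leq j\leq5),\qquad V_6(m)=m_6.\]
Let $j\leq5$, $m_j\geq1$ and $m_7\geq1$. If $m_6=0$, then (a) and (b) give $QV_j\leq301-350$. If $m_6\geq1$, route $\{j,6,7\}$ is available, and (a) and (c) give
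\[QV_j\leq301-(AM-1)+3500M.\]
Also $Qm_i\leq2M-M^2\leq-1$ when $i\in\{6,7\}$ and $m_i\geq1$. So for each $j\leq6$ we have $QV_j\leq-1$ on $\{m_j\geq1,\ m_7\geq1\}$.

Choose $\beta\in(0,1)$ with $7M^2\e\,(\e^\beta-1)\leq\theta/400$. By \eqref{d-1} and (d), on the same set,
\[Q\e^{\theta V_j-\beta m_7}\leq\Big(-\frac\theta{400}+7M^2\e\,(\e^\beta-1)\Big)\e^{\theta V_j-\beta m_7}\leq0.\]
On $\{m_j=0\}$ we have $V_j\leq1$, so $Q\e^{\theta V_j-\beta m_7}\leq K_3\e^{-\beta m_7}$ with $K_3=K_3(M)$. The inequality $\e^s-1\geq s$ gives $Q\e^{-\beta m_7}\geq\beta\e^{-\beta m_7}$ on $\{m_7\geq1\}$. It follows that the nonnegative function
\[U_j=\e^{\theta V_j-\beta m_7}+\frac{K_3}\beta\big(1-\e^{-\beta m_7}\big)\]
satisfies $QU_j\leq0$ on $\{m_7\geq1\}$. Optional stopping between $\tau_j$ and $\tau_7$ yields
\[\E\big[\e^{\theta Y_j^N(\tau_7)}\one_{\{\tau_j<\tau_7\}}\big]\leq\e^\theta+K_3/\beta,\qquad1\leq j\leq6.\]
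Together with Step 1, this gives a number $R_0$, independent of $N$, such that the event
\[\mathcal E_N=\big\{X^N(\tau_7)\in\K,\ \max_jY_j^N(\tau_7)\leq R_0\big\}\]
has probability at least $1/2$ for large $N$.

\noindent\textbf{Step 3}. We transfer Lemma \ref{lem-2} to the network. Regard $F_1,F_2,F_3$ as functions of $m\in\Z_+^7$. Each of them changes by at most $2$ in any transition.

Consider a state with $x\in\K$. The departure rate of feeder route $\{j,6,7\}$ differs by $O(1/M)$ from the upward rate of $m_j$ under $Q_0$. All other departures through links $1,\ldots,5$, and the local arrivals there, have total rate $O(1/M)$. The core arrival rates are within $1/M$ of their nominal values. Feeder calls are accepted at total rate at most $5(AM+1)$, and only if $m_6\wedge m_7\geq1$. Consequently,
\begin{equation}\label{d-3}
QF_i\geq Q_0F_i-O(1/M)-11AM\,\one_{\{m_6\wedge m_7\geq1\}},\qquad i=1,2,3.
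\end{equation}

To remove the last term, write $\chi=\one_{\{m_6\geq1\}}+\one_{\{m_7\geq1\}}$. A local departure from link $6$ raises $m_6\wedge m_7$ only if $m_7\geq1$, and symmetrically for link $7$. Feeder departures have total rate $O(1)$. If $m_6\wedge m_7\geq1$, a local arrival at a link attaining the minimum lowers it by one. So (b) and (c) give
\begin{align*}
Q(m_6\wedge m_7)&\leq2M\chi+O(1)-M^2\one_{\{m_6\wedge m_7\geq1\}},\\
Q(m_6+m_7)&\leq4M-M^2\chi.
\end{align*}
Hence $H=m_6\wedge m_7+\frac2M(m_6+m_7)$ satisfies $QH\leq O(1)-M^2\one_{\{m_6\wedge m_7\geq1\}}$. Define
\[G_i=F_i-\frac{11A}MH\leq F_i,\qquad i=1,2,3.\]
These functions change by at most $3$ in each transition, and \eqref{d-3} shows that $QG_i\geq Q_0F_i-O(1/M)$ when $x\in\K$. Let $I$ be either $\{1\}$ or $\{2,3\}$. By Lemma \ref{lem-2},
\begin{equation}\label{d-4}
x\in\K\ \text{ and }\ \min_{i\in I}G_i(m)\geq1\quad\Longrightarrow\quad\min_{i\in I}QG_i\geq\frac1{200}.
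\end{equation}

\noindent\textbf{Step 4}. We show that each regime is entered, and then persists, with probability bounded away from zero. On $\mathcal E_N$ we have $G_i(Y^N(\tau_7))\geq-R_1$ for all $i$, where $R_1$ is independent of $N$. Fix an integer $n$ with
\[n/2-R_1\geq1+\theta^{-1}\log4.\]
For $I=\{1\}$, prescribe that the first $n$ transitions after $\tau_7$ be departures from $\{1,6,7\}$. For $I=\{2,3\}$, prescribe $n$ departures from $\{2,6,7\}$ followed by $n$ departures from $\{4,6,7\}$. Let $\tau$ be the time of the $n$-th, respectively the $2n$-th, transition after $\tau_7$. Let $\mathcal E_N'$ be the event that $\mathcal E_N$ occurs and the prescribed transitions take place.

On $\mathcal E_N$, each prescribed transition has rate at least $1/2$ for large $N$. So by (d) and the strong Markov property,
\[\p(\mathcal E_N')\geq p_0:=\tfrac12(14M^2)^{-2n}.\]
Also by (d), $\tau-\tau_7\to0$ in probability. The prescribed transitions raise $F_i$ by $n$ for each $i\in I$, and they raise $H$ by at most $2n(1+4/M)$. Hence they raise $G_i$ by at least $n/2$, and on $\mathcal E_N'$,
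\begin{equation}\label{d-5}
G_i(Y^N(\tau))\geq1+\theta^{-1}\log4,\qquad i\in I.
\end{equation}

For $t\geq\tau$, put $W_i(t)=G_i(Y^N(t))-N(t-\tau)/400$, and let
\[\zeta=\inf\big\{t\geq\tau:\ X^N(t)\notin\K\ \text{ or }\ \min_{i\in I}W_i(t)\leq1\big\}.\]
The hypothesis of \eqref{d-4} holds on $[\tau,\zeta)$. By \eqref{d-1} applied to $-G_i$, the process $\e^{-\theta W_i(t\wedge\zeta)}$, $t\geq\tau$, is a supermartingale for each $i\in I$. By \eqref{d-5} and optional stopping,
\[\p\big(\zeta<\infty,\ W_i(\zeta)\leq1\ \big|\ \mathcal E_N'\big)\leq\frac14,\qquad i\in I.\]
Thus, with probability at least $p_0/2$, either $\zeta=\infty$ or $X^N(\zeta)\notin\K$. With probability tending to one, $\Omega_N$ occurs and $\tau\leq5/(6M)$. On the intersection of these events we have $\zeta>T$, and therefore
\[G_i(Y^N(T))>1+\frac{N(T-\tau)}{400}\geq1+c_2N,\qquad i\in I.\]
Since $G_1\leq m_1-m_2+1$ and $G_2\leq m_2-m_1$, the two choices of $I$ give the two inequalities in \eqref{a-5}.

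Finally, by \eqref{o-2}, $(Y_1^N(T)-Y_2^N(T))/N$ differs from $y_1(X^N(T))-y_2(X^N(T))$ by a deterministic quantity that tends to zero. Every limit law of $X^N(T)$ therefore gives positive mass both to $\{y_1-y_2\geq c_2\}$ and to $\{y_2-y_1\geq c_2\}$. By Theorem \ref{thm-HK}, each of these disjoint sets is reached at time $T$ by a solution of \eqref{a-2} starting from $0$.
\fin

\end{document}
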